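\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\LL{{\mathcal L}}
\newcommand\HH{{\mathcal H}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Spectral multipliers of the anharmonic oscillator]
{A short proof of the multiplier theorem for the anharmonic oscillator
$\LL=-\frac{d^2}{dx^2}+|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^p$ spectral multiplier theorem of
Chen, Hebisch and Sikora for the operator $\LL=-\frac{d^2}{dx^2}+|x|$, in
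the full range $1\le p\le\infty$. The multiplier is written as an integral
of squared resolvents, which is controlled by two $L^2$ bounds for the
Green function. Only classical bounds for the Airy function and the
location of its zeros are needed. The same argument applies to the
harmonic oscillator $\HH=-\frac{d^2}{dx^2}+x^2$, and this answers a
question of those authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An eigenfunction expansion always converges in $L^2$, but in other $L^p$
spaces it may converge only after smoothing. The theory of Bochner-Riesz
means and spectral multipliers asks how much smoothing is required. For
Hermite expansions on the line the critical order of Bochner-Riesz means
was found by Askey and Wainger \cite{AW} and Thangavelu \cite{T}. For
Laguerre expansions see the recent work \cite{SST}, and for the general
theory of spectral multipliers see \cite{DOS}.

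This paper concerns the anharmonic oscillator
$$
\LL=-\frac{d^2}{dx^2}+|x|,
$$
defined on $L^2(\R)$ by its quadratic form. It has an orthonormal basis of
real eigenfunctions $\phi_n$ with eigenvalues $\lambda_1<\lambda_2<\dots$,
and a bounded function $F$ determines the spectral multiplier
$$
F(\LL)f=\sum_{n=1}^\infty F(\lambda_n)\langle f,\phi_n\rangle\phi_n .
$$
Our aim is a short proof of the main result of Chen, Hebisch and Sikora
\cite[Theorem 1.2]{CHS}, which reads as follows.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and
$s>\max\{\frac12,\frac23|\frac12-\frac1p|+\frac13\}$. There is a constant
$C=C_{p,s}$ such that
$$
\sup_{t>0}\|F(t\LL)\|_{p\to p}\le C\|F\|_{H^s}
$$
for every $F\in H^s(\R)$ supported in $[1/2,1]$.
\end{theorem}

The theorem gives Bochner-Riesz summability in a range which, by
\cite[Theorem 6.1]{CHS}, is optimal up to the endpoint.

\begin{coro}\label{Riesz}
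If $1\le p\le\infty$ and
$\alpha>\max\{0,\frac23|\frac12-\frac1p|-\frac16\}$, then the operators
$(1-t\LL)_+^\alpha$ are bounded on $L^p(\R)$ uniformly in $t>0$.
\end{coro}

Our proof uses so little about the potential that it also gives the next
statement, which was posed as a problem in
\cite[Remark 1.4 and Section 7]{CHS}.

\begin{theorem}\label{hermite}
Theorem \ref{main} holds with $\HH=-\frac{d^2}{dx^2}+x^2$ in place
of~$\LL$.
\end{theorem}

The only earlier proof of Theorem \ref{main} known to us occupies
Sections 3--5 of \cite{CHS}. It treats a neighbourhood of the origin by a
restriction type estimate and general multiplier theory. Elsewhere it
splits $F$ into a rough and an analytic part, transfers the latter to the
Airy operator by finite propagation speed, expands it in wavelet-like
pieces, and estimates their kernels by oscillatory integrals. None of
these steps is needed here. We express $F(t\LL)$ through the operators
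$(\LL-z)^{-2}$. One factor $(\LL-z)^{-1}$ provides orthogonality between
different energies $\Re z$. The other factor is the Green function. Its
$L^2$ norm is read off from the size of the eigenfunctions, and its first
moment follows by integration by parts.

Several ingredients have earlier sources. From \cite{CHS} we keep the
removal of the exponentially small tails (Lemma 3.1 there). More
importantly, we keep the idea of decomposing by the distance to the turning
point and interpolating each piece between $L^1$ and $L^2$ (Lemmas 5.4 and
5.13 there). Lemma \ref{formula} below is a relative of the
Dyn'kin-Helffer-Sj\"ostrand formula, see \cite{Da}, and the identity behind
Lemma \ref{orth} is familiar from Kato's theory of smooth operators
\cite{Ka}. Squared resolvents and square integrals of resolvents are
combined in the Besov calculus of Batty, Gomilko and Tomilov \cite{BGT}.
Jensen and Nakamura \cite{JN} obtained $L^p$ bounds for functions of
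Schr\"odinger operators from commutators with $x$, and the passage from
weighted $L^2$ to $L^1$ kernel bounds is standard, see \cite{DOS}. Our
contribution is to show that these elementary tools reach the critical
exponent.

Below $C$ and $c$ are positive constants which depend at most on $p$, $s$
and $\alpha$, and $A\sim B$ stands for $cB\le A\le CB$. We write $\chi_E$
both for the characteristic function of $E$ and for multiplication by it.

Plan of the paper. Section \ref{sec2} lists the properties of $\LL$ which
we use. Section \ref{sec3} contains two lemmas valid for every self-adjoint
operator, and Section \ref{sec4} the two bounds for the Green function.
Theorem \ref{main} is proved in Section \ref{sec5}, and the other two
results in Section \ref{sec6}.

\section{Eigenfunctions of the operator $\LL$}\label{sec2}

We quote three classical facts about the Airy function, see
\cite[\S\S 9.7 and 9.9]{NIST}. The first two are
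\begin{gather}
|\Ai(x)|\le C(1+|x|)^{-1/4}\exp\big(-\tfrac23x_+^{3/2}\big),
\qquad x\in\R,\label{ai1}\\
v\Ai(-v)^2+\Ai'(-v)^2\sim v^{1/2},\qquad v\ge1.\label{ai2}
\end{gather}
The third is that the zeros of $\Ai$ and $\Ai'$ interlace and lie in
$(-\infty,-1)$, and that the $n$-th of them, counted together from the
right, equals
\begin{equation}\label{ai3}
-\big(\tfrac{3\pi}{8}(2n-1)\big)^{2/3}+O(n^{-4/3}).
\end{equation}

From now on we fix $\lambda\ge1$ and put $I=[-2\lambda,2\lambda]$ and
$V(x)=|x|$. The next proposition contains all that we use about this
particular non-negative potential. It is phrased so as to cover also the
potential of Section \ref{sec6}.

\begin{proposition}\label{facts}
The operator $\LL=-\frac{d^2}{dx^2}+V$ has the following properties.
\begin{enumerate}
\item If $\lambda_n\ge\lambda/4$, then
$\lambda_{n+1}-\lambda_n\le C\lambda^{-1/2}$ and
$$
\phi_n(y)^2\le C(\lambda_{n+1}-\lambda_n)
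\big(1+|\lambda_n-V(y)|\big)^{-1/2},\qquad y\in\R.
$$
\item At most $C\lambda^{3/2}$ eigenvalues satisfy $\lambda_n\le\lambda$.
For these, $|\phi_n(x)|\le Ce^{-c|x|}$ when $x\notin I$.
\item For $y\in I$ and $x\in\R$ one has $V(y)\le4\lambda$ and
$V(y)-V(x)\le4|x-y|$. For $v\in[\lambda/2,\lambda]$ and $\rho>0$ the set
$\{y:|V(y)-v|\le\rho\}$ has measure at most $C\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\phi_n$ is even or odd, and equals $A_n\Ai(x-\lambda_n)$ for $x>0$.
Hence the numbers $-\lambda_n$ are exactly the zeros of $\Ai'$ and $\Ai$.
In particular $\lambda_1>1$, and \eqref{ai3} gives $\lambda_n\sim n^{2/3}$
and $\lambda_{n+1}-\lambda_n\sim\lambda_n^{-1/2}$. Since
$x\Ai(x)^2-\Ai'(x)^2$ is a primitive of $\Ai(x)^2$, the condition
$\|\phi_n\|_2=1$ and \eqref{ai2} give $A_n^2\sim\lambda_n^{-1/2}$. Now (1)
and (2) follow from \eqref{ai1}, and (3) is obvious.
\end{proof}

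We shall use several times the elementary inequality
\begin{equation}\label{sob}
|g(y)|^2\le\frac12\int_\R\big|(|g|^2)'\big|\,dx\le\|g\|_2\|g'\|_2,
\qquad g\in H^1(\R).
\end{equation}

\begin{lemma}\label{tail}
If $w$ is bounded and supported in $[0,\lambda]$, then for $1\le p\le\infty$
$$
\|w(\LL)-\chi_Iw(\LL)\chi_I\|_{p\to p}\le C\sup|w| .
$$
\end{lemma}

\begin{proof}
Let $\lambda_n\le\lambda$ and $1\le q\le\infty$. Proposition
\ref{facts}(2) gives $\|(1-\chi_I)\phi_n\|_q\le Ce^{-c\lambda}$. Moreover
$\|\phi_n\|_q\le C\lambda^{1/2}$, because $\|\phi_n\|_1\le|I|^{1/2}+C$ and,
by \eqref{sob}, $\|\phi_n\|_\infty\le\lambda^{1/4}$. Summing over $n$ we
obtain the bound $C\lambda^2e^{-c\lambda}\sup|w|$.
\end{proof}

\section{Resolvents of abstract self-adjoint operators}\label{sec3}

In this section $L$ is any self-adjoint operator on $L^2(\R)$. Note that by
Plancherel's theorem
\begin{equation}\label{diff}
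\|w(\cdot+a)-w\|_2\le2\min\{1,|a|^s\}\|w\|_{H^s},\qquad 0\le s\le1.
\end{equation}

\begin{lemma}\label{formula}
If $1/2<s\le1$ and $w\in H^s$ has compact support, then
$$
\pi(1+i)\,w(L)=\int_\R\Big(\int_\R\big(w(u+a)-w(u)\big)
(L-u-ia)^{-2}\,du\Big)\,da,
$$
where the outer integral converges absolutely in the operator norm.
\end{lemma}

\begin{proof}
Replace $L$ by a real number $v$. By the Cauchy-Schwarz inequality the
inner integral is at most $C|a|^{-3/2}\|w(\cdot+a)-w\|_2$ in modulus. This
bound is independent of $v$ and integrable by \eqref{diff}. So, by the
spectral theorem, it suffices to prove the scalar identity.

Put $\Phi(\zeta)=\int w(u)(\zeta-u)^{-1}du$. The inner integral equals
$\Phi'(v-ia)-\Phi'(v+(1-i)a)$. As $w$ is H\"older continuous, Plemelj's
formula says that $\Phi$ is continuous up to the real axis from either side
and $\Phi(v+i0)-\Phi(v-i0)=-2\pi iw(v)$. Also $\Phi$ vanishes at infinity.
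Hence
$$
\int_\R\Phi'(v+\omega a)\,da=-\frac{2\pi i}{\omega}\,w(v)
\qquad\text{whenever }\Im\omega<0 .
$$
Take $\omega=-i$ and $\omega=1-i$, and subtract.
\end{proof}

\begin{lemma}\label{orth}
If $a>0$ and $u\mapsto h_u\in L^2(\R)$ is square integrable and compactly
supported, then
$$
\Big\|\int_\R(L-u-ia)^{-1}h_u\,du\Big\|_2^2
\le\frac{\pi}{a}\int_\R\|h_u\|_2^2\,du .
$$
\end{lemma}

\begin{proof}
The spectral theorem gives
$\int\|(L-u+ia)^{-1}g\|_2^2\,du=\pi a^{-1}\|g\|_2^2$. Pair the integral in
the statement with $g$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\section{Two estimates for the Green function}\label{sec4}

Fix $a>0$ and put
$$
R_u=(\LL-u-ia)^{-1},\qquad J=[\lambda/2-a,\lambda+a],\qquad
\tau=\min\{a^{-1},\lambda^{1/2}\}.
$$
By \eqref{sob}, $\delta_y$ is a bounded functional on the form domain of
$\LL$. So the Green function $G_{u,y}=R_u\delta_y$ belongs to that domain.
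For $u\in J$ and $y\in I$ we measure the distance from $y$ to the turning
points by
$$
d(u,y)=1+a+|u-V(y)|.
$$
Our estimates are expressed through the two quantities
$$
N(d)=a^{-1}\tau^{-1/2}d^{-1/4},\qquad r(d)=a^{-1}d^{1/2}+a^{-2}.
$$
For $d=d(u,y)$ we have
\begin{equation}\label{range}
1+a\le d\le2a+6\lambda\qquad\text{and}\qquad
N(d)^2\ge a^{-1}d^{-1/2}\ge d^{-3/2}.
\end{equation}

\begin{lemma}\label{size}
If $u\in J$, $y\in I$ and $d=d(u,y)$, then $\|G_{u,y}\|_2\le CN(d)$.
\end{lemma}

\begin{proof}
We have to estimate
$$
\|G_{u,y}\|_2^2=\sum_n\frac{\phi_n(y)^2}{(\lambda_n-u)^2+a^2}.
$$
If $\lambda_n<\lambda/4$, the denominator is at least $c(a+\lambda)^2$. The
function $g=\sum_{\lambda_n<\lambda/4}\phi_n(y)\phi_n$ satisfies
$g(y)=\|g\|_2^2$ and $\|g'\|_2\le\lambda^{1/2}\|g\|_2$, so
$\|g\|_2^2\le\lambda^{1/2}$ by \eqref{sob}. By \eqref{range} these terms
contribute at most $C(a+\lambda)^{-3/2}\le CN(d)^2$.

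For the other terms let $\eta=1/\tau=\max\{a,\lambda^{-1/2}\}$, so that
$a\le\eta\le d$, and let
$$
\Psi(v)=\big(1+|v-V(y)|\big)^{-1/2}\big(\eta+|v-u|\big)^{-2}.
$$
By Proposition \ref{facts}(1) the gap $\lambda_{n+1}-\lambda_n$ is at most
$C\min\{1,\eta\}$, so $\Psi(\lambda_n)\le C\Psi(v)$ for
$v\in[\lambda_n,\lambda_{n+1}]$. Hence these terms contribute at most
$$
C\frac{\eta^2}{a^2}\sum_{\lambda_n\ge\lambda/4}
(\lambda_{n+1}-\lambda_n)\Psi(\lambda_n)
\le C\frac{\eta^2}{a^2}\int_\R\Psi(v)\,dv .
$$
The part of the integral where $1+|v-V(y)|\ge d/2$ is at most
$Cd^{-1/2}\eta^{-1}$. Elsewhere $\eta+|v-u|\ge d/2$, and we get at most
$Cd^{1/2}d^{-2}\le Cd^{-1/2}\eta^{-1}$. Since
$\eta a^{-2}d^{-1/2}=N(d)^2$, the lemma follows.
\end{proof}

The second estimate says that $R_uG_{u,y}$ is concentrated within distance
$r(d)$ of $y$. This is how far a particle with initial speed $d^{1/2}$ and
bounded acceleration can travel in time $1/a$. We keep a factor $R_u$ on
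the left in order to apply Lemma \ref{orth} later.

\begin{lemma}\label{moment}
If $u\in J$, $y\in I$ and $d=d(u,y)$, then
$(x-y)R_uG_{u,y}=R_uW_{u,y}$ for a function $W_{u,y}$ with
$\|W_{u,y}\|_2\le Cr(d)N(d)$.
\end{lemma}

\begin{proof}
Write $X=x-y$, $G=G_{u,y}$, $r=r(d)$ and $N=N(d)$. Let $g=R_uf$, where
either $f=\delta_y$, so that $Xf=0$, or $f,Xf\in L^2$. The Leibniz rule
gives
\begin{equation}\label{comm}
Xg=R_u(Xf-2g'),\qquad\text{so}\qquad
\|Xg\|_2\le a^{-1}\big(\|Xf\|_2+2\|g'\|_2\big).
\end{equation}
Indeed, multiplication by $X_k=k\arctan(X/k)$ preserves the form domain, so
$X_kg=R_u(X_kf-2X_k'g'-X_k''g)$, and we let $k\to\infty$.

By Proposition \ref{facts}(3) we have $u-V(x)\le d+4|X|$. Pairing the
equation $(\LL-u-ia)g=f$ with $g$ we therefore find
$$
\|g'\|_2^2=\Re\langle f,g\rangle+\int_\R(u-V)|g|^2dx
\le|\langle f,g\rangle|+d\|g\|_2^2+4\|Xg\|_2\|g\|_2 .
$$
Insert \eqref{comm} and absorb $\|g'\|_2$ into the left side. As
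$ar=d^{1/2}+a^{-1}$, the result is
\begin{equation}\label{energy}
\|g'\|_2^2\le C\big(|\langle f,g\rangle|+\|Xf\|_2^2+(ar)^2\|g\|_2^2\big).
\end{equation}

First take $f=\delta_y$ and $g=G$. Then $\|G\|_2\le CN$ by Lemma
\ref{size}, and $|\langle f,g\rangle|\le C(N\|G'\|_2)^{1/2}$ by
\eqref{sob}. So \eqref{energy} and Young's inequality give
$\|G'\|_2^2\le C(N^{2/3}+(arN)^2)$. By \eqref{range},
$N^{2/3}\le dN^2\le(arN)^2$. Thus $\|G'\|_2\le CarN$, and
$\|XG\|_2\le CrN$ by \eqref{comm}.

Next take $f=G$ and $g=R_uG$. Then $\|g\|_2\le CN/a$, and \eqref{energy}
gives $\|g'\|_2^2\le C(a^{-1}+r^2)N^2\le Cr^2N^2$, because
$r^2\ge da^{-2}\ge a^{-1}$. By \eqref{comm} the function
$W_{u,y}=XG-2g'$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

The kernel of $F(t\LL)$ is symmetric, so by duality we may assume that
$1\le p\le2$. The condition on $s$ then reads
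$$
s>\frac12+\gamma,\qquad\text{where}\quad
\gamma=\max\Big\{0,\frac{2}{3p}-\frac12\Big\}.
$$
We first estimate the inner integral of Lemma \ref{formula}, keeping the
notation of Section \ref{sec4}.

\begin{proposition}\label{key}
If $a>0$ and $b\in L^2(J)$, then
$$
\Big\|\chi_I\int_Jb(u)R_u^2\,du\;\chi_I\Big\|_{p\to p}
\le Ca^{-3/2}\Big(1+\frac\lambda a\Big)^{\gamma}
\log\Big(2+\frac\lambda a\Big)\|b\|_2 .
$$
\end{proposition}

\begin{proof}
For $D=2^j(1+a)$, $j=0,1,\dots$, put
$$
E_u=\{y\in I:D\le d(u,y)<2D\},\qquad
S_Df=\chi_I\int_Jb(u)R_u^2(\chi_{E_u}f)\,du .
$$
Our operator is the sum of the $S_D$, and by \eqref{range} at most
$C\log(2+\lambda/a)$ of them are non-zero. Fix $D$ and write $N=N(D)$,
$r=r(D)$ and
$$
M=1+\tau D^{-1/2}.
$$
We claim that
\begin{equation}\label{two}
\|S_D\|_{2\to2}^2\le Ca^{-3}M^{-1}\|b\|_2^2
\quad\text{and}\quad
\|S_D\|_{1\to1}^2\le Ca^{-3}M\|b\|_2^2 .
\end{equation}

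\emph{The $L^2$ bound.} Each $u\in J$ lies within distance $a$ of some
$v\in[\lambda/2,\lambda]$, and $|V-v|\le2D$ on $E_u$. So $|E_u|\le CD$ by
Proposition \ref{facts}(3). The norm of $R_u\chi_{E_u}$ is bounded both by
$1/a$ and by its Hilbert-Schmidt norm. Hence, by Lemma \ref{size},
$$
\|R_u\chi_{E_u}\|_{2\to2}^2\le C\min\{a^{-2},DN^2\}
=Ca^{-2}\min\{1,D^{1/2}/\tau\}\le Ca^{-2}M^{-1}.
$$
Lemma \ref{orth} with $h_u=b(u)R_u(\chi_{E_u}f)$ gives the first estimate
in \eqref{two}.

\emph{The $L^1$ bound.} The kernel of $S_D$ is $\chi_I(x)K_y(x)$, where
$$
K_y=\int_{\{u\in J:\,y\in E_u\}}b(u)R_uG_{u,y}\,du .
$$
By Lemma \ref{moment}, $(x-y)K_y$ is the same integral with $W_{u,y}$ in
place of $G_{u,y}$. We apply Lemma \ref{orth} to both integrals. Lemmas
\ref{size} and \ref{moment} then give
$$
\int_\R\Big(1+\frac{|x-y|^2}{r^2}\Big)|K_y(x)|^2dx
\le Ca^{-1}N^2\|b\|_2^2 .
$$
Hence, by the Cauchy-Schwarz inequality,
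$$
\|K_y\|_{L^1(I)}^2\le C\min\{r,\lambda\}\,a^{-1}N^2\|b\|_2^2
=Ca^{-3}\,\frac{\min\{r,\lambda\}}{\tau D^{1/2}}\,\|b\|_2^2 .
$$
Now $\min\{r,\lambda\}\le\tau D^{1/2}+\tau^2$: the right side equals $r$ if
$\tau=1/a$, and exceeds $\lambda$ if $\tau=\lambda^{1/2}$. This proves the
second estimate in \eqref{two}.

The Riesz-Thorin theorem and \eqref{two} yield
\begin{equation}\label{piece}
\|S_D\|_{p\to p}\le Ca^{-3/2}M^{2/p-3/2}\|b\|_2 .
\end{equation}
Finally $1\le M\le1+\tau$ and $\tau^3\le\lambda/a$, so
$M^{2/p-3/2}\le C(1+\lambda/a)^\gamma$. Summation over $D$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $s\le1$. Put $\lambda=1/t$ and $w(u)=F(u/\lambda)$.
Since $\lambda_1>1$, we have $w(\LL)=0$ unless $\lambda\ge1$. By Lemma
\ref{tail} and the inequality $\sup|F|\le C\|F\|_{H^s}$, it remains to
estimate $\chi_Iw(\LL)\chi_I$.

We use Lemma \ref{formula}. The function $b=w(\cdot+a)-w$ is supported in
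$[\lambda/2-|a|,\lambda+|a|]$, so Proposition \ref{key} bounds the inner
integral when $a>0$. Complex conjugation gives the same bound, with $|a|$
in place of $a$, when $a<0$. For $a=\lambda h$ we have
$\|b\|_2=\lambda^{1/2}\|F(\cdot+h)-F\|_2$. The powers of $\lambda$ cancel,
and
$$
\|\chi_Iw(\LL)\chi_I\|_{p\to p}\le
C\int_\R\Big(1+\frac1{|h|}\Big)^{\gamma}\log\Big(2+\frac1{|h|}\Big)
\frac{\|F(\cdot+h)-F\|_2}{|h|^{3/2}}\,dh .
$$
By \eqref{diff} this is at most $C\|F\|_{H^s}$, because $s>1/2+\gamma$.
\end{proof}

\section{Bochner-Riesz summability and proof of Theorem \ref{hermite}}
\label{sec6}

\begin{proof}[Proof of Corollary \ref{Riesz}]
Choose $s<\alpha+1/2$ admissible in Theorem \ref{main}, and
$\psi\in C_c^\infty(1/2,1)$ with $\sum_{k\in\Z}\psi(2^{-k/2}v)=1$ for
$v>0$. The function $m(v)=(1-v)_+^\alpha-e^{-v}$ is locally in $H^s$, is
smooth near $0$ with $m(0)=0$, and equals $-e^{-v}$ for $v>1$. So
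$F_k(v)=\psi(v)m(2^{k/2}v)$ satisfies $\|F_k\|_{H^s}\le C2^{-|k|/2}$. Now
$$
(1-t\LL)_+^\alpha=e^{-t\LL}+\sum_{k\in\Z}F_k(2^{-k/2}t\LL).
$$
The first term is a contraction on $L^p$ because $V\ge0$, and Theorem
\ref{main} controls the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hermite}]
Let $h_n$, $n\ge1$, be the normalized Hermite function with eigenvalue
$\nu=2n-1$. We use the classical bounds
\begin{equation}\label{herm}
\begin{aligned}
|h_n(\xi)|&\le C\big(\nu^{1/3}+|\xi^2-\nu|\big)^{-1/4}
&&\text{for all }\xi,\\
|h_n(\xi)|&\le Ce^{-c\xi^2}&&\text{for }\xi^2\ge2\nu,
\end{aligned}
\end{equation}
see \cite{AW} or \cite[Lemma 1.5.1]{T2}. We may assume that $t\le1$, since
otherwise $F(t\HH)=0$. Put
$$
\lambda=t^{-2/3},\qquad V(x)=x^2/\lambda,\qquad L=-\frac{d^2}{dx^2}+V .
$$
The dilation $x=\lambda^{1/4}\xi$ transforms $L/\lambda$ into $t\HH$, so
$F(t\HH)$ and $F(L/\lambda)$ have the same norm on $L^p$. The estimate of
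$w(\LL)$ above used only Proposition \ref{facts}. It is therefore enough to
verify that proposition for $L$, with constants independent of $\lambda$.

The eigenvalues of $L$ are $\lambda_n=\nu\lambda^{-1/2}$, with gaps
$2\lambda^{-1/2}$, and its eigenfunctions are
$\phi_n(x)=\lambda^{-1/8}h_n(\lambda^{-1/4}x)$. The first bound in
\eqref{herm} becomes
$$
\phi_n(y)^2\le C\lambda^{-1/2}
\big((\lambda_n/\lambda)^{1/3}+|\lambda_n-V(y)|\big)^{-1/2},
$$
which gives (1). If $\lambda_n\le\lambda$, then $\nu\le\lambda^{3/2}$. If
moreover $|x|>2\lambda$, then $\xi^2=\lambda^{-1/2}x^2$ exceeds both $2\nu$
and $|x|$, so the second bound in \eqref{herm} gives (2). Finally $V$ is
convex, $V\le4\lambda$ and $|V'|\le4$ on $I$, and
$|V(y)-v|\ge2^{-1/2}\big||y|-\sqrt{\lambda v}\big|$ for $v\ge\lambda/2$.
This gives (3).
\end{proof}

\section{Concluding remarks}

Both critical exponents are visible in \eqref{two}. What is lost on $L^1$
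near a turning point is gained on $L^2$, and the two effects balance at
$p=4/3$. The loss on $L^1$ is at most
$M^{1/2}\le C(1+\lambda/a)^{1/6}$, which accounts for the additional $1/6$
of a derivative.

For $1\le p<4/3$ the proof also gives an endpoint estimate. The exponent in
\eqref{piece} is then $3\gamma>0$, and summing a geometric series over the
relevant $D$ we get
$$
\sum_D M^{3\gamma}\le C\big(\log(2+\lambda/a)+\tau^{3\gamma}\big)
\le C(1+\lambda/a)^\gamma .
$$
So the logarithm can be dropped from Proposition \ref{key} and from the
last integral of Section \ref{sec5}. That integral is then bounded by the
norm of $F$ in the Besov space $B^{2/(3p)}_{2,1}$. For these $p$, Theorems
\ref{main} and \ref{hermite} therefore hold with this Besov space in place
of $H^s$.

\end{document}
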